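\documentclass[aps,prc,fleqn]{revtex4}
\usepackage{amsmath}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Eq#1{Eq.~(\ref{#1})}
\def\Eth{E_{\rm th}}
\def\Elin{E_{\rm lin}}
\def\half{\tfrac12}

\begin{document}

\title{Magnetic moments of quasi-stable baryons at the decay threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-loop calculations suggest that a resonance has no well-defined magnetic
moment once $|eB|/2M_*$ is comparable to its distance from the decay threshold.
We show that this restriction is not necessary. We solve the threshold effective
theory of a charged resonance to all orders in the field and in the coupling, for
$S$- and $P$-wave decays into particles of arbitrary masses and charges. In the
$S$-wave the energy shift is at most linear in $B$, and the moment stays finite
at threshold. In the $P$-wave, which is the case of the $\Delta(1232)$, the linear
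Zeeman law holds uniformly across the threshold region. Its largest error scales
as $|B|^{3/2}$ if one decay product is neutral, as $|B|^{4/3}$ if both are
charged, and as $|B|^{5/4}$ in a periodic box with fixed flux and a finite basis
of resonance Landau levels. These three exponents are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The magnetic moment of a particle of spin $j$ is read off from the splitting of
its extreme spin states in a weak uniform field,
\beq
\mu(B)=\frac{E_{-j}(B)-E_{+j}(B)}{2B}\,.
\label{mudef}
\eeq
Ledwig, Pascalutsa and Vanderhaeghen \cite{LPV} studied a resonance of mass $M_*$
that decays into particles of masses $m_1$ and $m_2$. At threshold they found a
divergent one-loop moment and an energy shift $\propto|B|^{1/2}$. They concluded
that a moment can be assigned only if
\beq
|eB|/2M_*\ll|M_*-m_1-m_2|\,.
\label{old}
\eeq
In Ref.~\cite{source} this condition is applied to the chiral extrapolation of
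the $\Delta(1232)$ moments \cite{LMPV}. It excludes a band of pion masses around
$m_\pi=M_\Delta-M_N$ from background-field lattice calculations.

Several special cases can be solved where \Eq{old} fails. A charge bound to a
fixed short-range center is treated in Refs.~\cite{Demkov,Andreev}, including
nonzero orbital momentum, and pion loops on static baryons in
Ref.~\cite{Deshmukh}. The closest work is that of Kirscher and Tiburzi
\cite{KT}, who include recoil for two spinless particles with an $S$-wave contact
interaction. They find a level at unitarity whose energy is linear in $|B|$.
Guo and Gasparian \cite{GG} give a finite-volume quantization condition for
identical bosons, whose center of mass separates. More recently, Landau
thresholds were resummed in the spectral functions of neutral vector mesons
\cite{Yu}, and a background field was used to access resonance form factors in a
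box \cite{Meissner}. To our knowledge, no bound on the error of the Zeeman law is
known that holds uniformly across the threshold.

We derive such bounds here. The second section gives the $S$- and $P$-wave loops
in closed form, with spin, recoil and all Landau levels. In the third and fourth
sections we show that \Eq{mudef} has a uniform weak-field limit in the region
excluded by \Eq{old}. The main results are Eqs.~(\ref{Smain}) and (\ref{Pmain}).
The fifth section turns to the $\Delta(1232)$ on the lattice.

\section{Self-energy of a resonance in a magnetic field}

Let the resonance $\Psi$ couple to a spinless particle of mass $m_1$ and charge
$e_1$, and to a spin-1/2 particle $\psi$ of mass $m_2$, charge $e_2$ and magnetic
moment $\mu_\psi$. The field $B>0$ points along $z$. There are no dynamical
photons, and the total momentum along $z$ is zero. We write
\beq
M_0=m_1+m_2,\quad x_i=\frac{m_i}{M_0},\quad m_r=x_1x_2M_0,\quad
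b_i=e_iB,\quad b=b_1+b_2,\quad \omega_0=\frac{eB}{m_r},
\eeq
and take $b>0$. A negative total charge is covered by reversing the $z$-axis.
Energies are counted from $M_0$.

Where \Eq{old} fails, the relevant momenta are of order $\sqrt{eB}$. For weak
fields the nonrelativistic effective theory with an explicit resonance field
\cite{dimer} therefore applies. Its Hamiltonian, acting on resonance and
two-particle states, is
\beq
H=\begin{pmatrix}\delta+h_* & gU^\dagger\\ gU & H_0+\epsilon_\sigma\end{pmatrix},
\qquad
h_*=\frac{\vec\Pi^{\,2}}{2M_0}-\mu_0B\,\frac{s}{j},\qquad
H_0=\sum_i\frac{\vec\pi_i^{\,2}}{2m_i},\qquad
\epsilon_\sigma=-2\sigma\mu_\psi B .
\label{H}
\eeq
Here $s$ and $\sigma$ are the spin projections of $\Psi$ and $\psi$, and
$\vec\Pi$ and $\vec\pi_i$ are kinetic momenta. The detuning $\delta$ vanishes
when the resonance sits at the zero-field threshold.

To specify the vertex $U$, define
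$(Vf)(\vec r_1,\vec r_2)=f(\vec r_1)\,\delta^3(\vec r_1-\vec r_2)$ and
$\vec p=x_2\vec\pi_1-x_1\vec\pi_2$. Since $(\vec\pi_1+\vec\pi_2)V=V\vec\Pi$, we
also write $\vec\Pi$ for $\vec\pi_1+\vec\pi_2$. In the $S$-wave, $j=1/2$ and
$U=V$. In the $P$-wave, $j=3/2$ and
\beq
U|f,s\rangle=\sum_{l,\sigma}\langle 1\,l,\half\,\sigma|\tfrac32\,s\rangle\;
p_{(l)}Vf\otimes|\sigma\rangle,\qquad
p_{(0)}=p_z,\quad p_{(\pm)}=\mp\frac{p_\pm}{\sqrt2},\quad p_\pm=p_x\pm ip_y .
\eeq
The exact propagator of $\Psi$ is
\beq
D(E)=\big[E-\delta-h_*-\Sigma(E)\big]^{-1},\qquad
\Sigma(E)=-g^2\,{\rm FP}\!\!\int_0^\infty\! dt\;
U^\dagger e^{(E-\epsilon_\sigma)t}\,G\,U,\qquad G=e^{-tH_0}.
\label{D}
\eeq
The finite part FP drops inverse half-integer powers of a lower cutoff on $t$,
as dimensional regularization does. The integral converges below the lowest
threshold and is continued analytically elsewhere. Isospin-related channels are
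added with weights $I$ that sum to one.

\emph{$S$-wave loop.} We have $[\pi_{i+},\pi_{i-}]=2b_i$ and
$\Pi_+=\sqrt{2b}\,a$, where $N=a^\dagger a$ counts the Landau level $n$ of the
resonance. Introduce
\beq
\theta_i=\frac{b_it}{2m_i},\qquad z_i=e^{-2\theta_i},\qquad
u_i=\frac{1-z_i}{b_i}>0,\qquad u=u_1+u_2 ,
\eeq
with $u_i=t/m_i$ for a neutral particle. The transverse heat kernel of particle
$i$ is
\[
\frac{b_i}{4\pi\sinh\theta_i}\exp\Big(-\frac{b_i}{4}\coth\theta_i\;r_\perp^2\Big)
\]
times the Schwinger phase of charge $e_i$. The product of the two kernels carries
the phase of the total charge. It is therefore a multiple of the kernel of
$e^{-\theta(2N+1)}$, where $b\coth\theta=\sum_ib_i\coth\theta_i$. We use
$b_i(\coth\theta_i+1)=2/u_i$ and $b_i(\coth\theta_i-1)=2z_i/u_i$, and include the
free motion along $z$. This gives
\beq
W\equiv V^\dagger GV=w\,\rho^N,\qquad
w=\sqrt{\frac{m_r}{2\pi t}}\;\frac{\sqrt{z_1z_2}}{2\pi u},\qquad
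\rho=\frac{z_1u_2+z_2u_1}{u}.
\label{W}
\eeq
For $e_2=0$ this is Eq.~(15) of Ref.~\cite{KT}.

\emph{$P$-wave loop.} We need $W_{ll'}=V^\dagger p_{(l)}^\dagger Gp_{(l')}V$. The
relative motion does not separate, but $W_{ll'}$ follows from $W$ by algebra.
Sum the relations $\pi_{i\pm}G=z_i^{\pm1}G\pi_{i\pm}$ over $i$, and insert
$\vec\pi_1=\vec p+x_1\vec\Pi$ and $\vec\pi_2=-\vec p+x_2\vec\Pi$. With
$\bar z=x_1z_1+x_2z_2$ and $\hat z=x_2z_1+x_1z_2$ one finds
\beq
(z_1-z_2)\,Gp_+=\Pi_+G-\bar z\,G\Pi_+,\qquad
(z_1-z_2)\,Gp_-=\hat z\,G\Pi_--z_1z_2\,\Pi_-G .
\label{trade}
\eeq
These relations trade the relative momentum for the total one, which passes
through $V$. Define $\beta=x_2b_1-x_1b_2$ and
\beq
\lambda_+=\frac{x_2u_2-x_1u_1}{u},\quad
\lambda_-=\frac{x_2z_1u_2-x_1z_2u_1}{u},\quad
v_+=\frac1u,\quad
v_-=\frac{z_1z_2+b\,(x_2^2z_1u_2+x_1^2z_2u_1)}{u}.
\eeq
From $x_1+x_2=1$ and $b_iu_i=1-z_i$ one verifies
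\begin{align}
\rho-\bar z&=(z_1-z_2)\lambda_+, & \hat z\rho-z_1z_2&=(z_1-z_2)\lambda_-,
\nonumber\\
b\lambda_+-\beta&=(z_1-z_2)v_+, & b\hat z\lambda_--\beta z_1z_2&=(z_1-z_2)v_- .
\label{ids}
\end{align}
Since $aW=\rho Wa$, \Eq{trade} gives $V^\dagger Gp_+V=\sqrt{2b}\,\lambda_+Wa$ and
$V^\dagger Gp_-V=\sqrt{2b}\,\lambda_-a^\dagger W$. Now multiply \Eq{trade} from
the left by $p_\pm$. Using the adjoints of the last two results, together with
$[p_\pm,\Pi_\mp]=\pm2\beta$ and $[p_\pm,\Pi_\pm]=0$, we get
\begin{align}
(z_1-z_2)V^\dagger p_-Gp_+V&=2b\lambda_+(aa^\dagger W-\bar z\,a^\dagger Wa)-2\beta W,
\nonumber\\
(z_1-z_2)V^\dagger p_+Gp_-V&=2b\lambda_-(\hat z\,Waa^\dagger-z_1z_2\,a^\dagger Wa)
-2\beta z_1z_2W,\nonumber\\
(z_1-z_2)V^\dagger p_+Gp_+V&=2b\lambda_-(aWa-\bar z\,Wa^2).
\end{align}
With $aa^\dagger W=W+\rho\,a^\dagger Wa$ and \Eq{ids}, the factor $z_1-z_2$
cancels and
\beq
W_{\pm\pm}=v_\pm W+b\lambda_\pm^2\,a^\dagger Wa,\qquad
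W_{-+}=W_{+-}^\dagger=-b\lambda_+\lambda_-\,Wa^2,\qquad
W_{00}=\frac{m_r}{t}\,W .
\label{WP}
\eeq
The case $z_1=z_2$ follows by continuity. The last entry is a Gaussian integral
over $p_z$, and $W_{0\pm}=0$ by reflection of $z$. Thus $\Sigma$ connects
$|n,s\rangle$ only to itself and to $|n\pm2,s\pm2\rangle$. It splits into blocks
of dimension at most two, and $|0,+\frac32\rangle$ does not mix at all.

Let $w^{(0)}=(m_r/2\pi t)^{3/2}$ and $\mu_L=(x_2^2e_1+x_1^2e_2)/2m_r$. Up to
relative terms of order $B^2t^2$,
\beq
W=w^{(0)}\Big[1-\frac{b(N+\half)}{M_0}\,t\Big],\qquad
W_{ll'}=\delta_{ll'}\frac{m_r}{t}\,w^{(0)}
\Big[1-\frac{b(N+\half)}{M_0}\,t+l\mu_LB\,t\Big].
\label{small}
\eeq
The Clebsch--Gordan averages of $l$ and of $2\sigma$ both equal $s/j$. Hence the
terms dropped by FP only renormalize $\delta$, $\mu_0$ and the normalization of
$\Psi$, and they do so in a gauge-invariant way.

Below, $R$ is an arbitrary fixed positive number. The letter $C$ denotes
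constants that may depend on $R$, on the state, on mass and charge ratios, and on
the moments in units of $e/m_r$. They never depend on $B$, $\delta$ or $g$.

\section{Magnetic moment and energy shift at an $S$-wave threshold}

We consider the lowest Landau level. Put
$\Sigma_B(E)=-g^2\,{\rm FP}\!\int dt\,e^{Et}w$, which is real below
$\Eth=\sum_i|b_i|/2m_i$. At zero field,
\beq
\Sigma_0(E)=\frac{\kappa_g}{m_r}\sqrt{-2m_rE},\qquad
\kappa_g=\frac{g^2m_r^2}{2\pi}.
\eeq
For $\delta\le0$ there is a level at $E^{(0)}=-\kappa^2/2m_r$ with residue
$Z(\kappa)=\kappa/(\kappa+\kappa_g)$. For $\delta>0$ we set $\kappa=0$.

We prove two statements. First, let $\delta\le0$ and $h_s=b/2M_0-2s\mu_0B$. At any
field and any coupling, a level below its continuum obeys
\beq
\min\{h_s,\;\epsilon_s+b/2M_0\}\;\le\;E_s(B)-E^{(0)}\;\le\;
\max\{h_s,\;\epsilon_s+\Eth\}.
\label{Lip}
\eeq
Both bounds are linear in $B$. Second, for all $\delta\le R\omega_0$ and
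$\sqrt{eB}\le\kappa_g/C$, both spin states are bound and
\beq
\big|\mu(B)-\mu_*\big|\le C\,|\mu_0-\mu_\psi|\,\frac{\sqrt{eB}}{\kappa_g},\qquad
\mu_*=Z(\kappa)\,\mu_0+\big[1-Z(\kappa)\big]\mu_\psi .
\label{Smain}
\eeq
The zero-field expression $\mu_*$ is known from halo effective theory
\cite{halo}, with $Z$ being Weinberg's elementarity \cite{Weinberg}. The point of
\Eq{Smain} is that its error bound does not contain the distance to threshold.

The proof starts from \Eq{W}, which can be written as
\beq
\frac{w^{(0)}}{w}=x_2\,e^{\theta_2}\frac{\sinh\theta_1}{\theta_1}
+x_1\,e^{\theta_1}\frac{\sinh\theta_2}{\theta_2}.
\eeq
We use $1\le\sinh\theta/\theta\le e^{|\theta|}$, the convexity of the exponential,
and $x_1\theta_1+x_2\theta_2=bt/2M_0$. This yields
\beq
w^{(0)}e^{-\Eth t}<w\le w^{(0)}e^{-bt/2M_0}.
\label{sand}
\eeq
The differences between the three members are integrable at $t=0$, so the
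inequalities survive the finite part:
\beq
\Sigma_0(E-b/2M_0)\le\Sigma_B(E)<\Sigma_0(E-\Eth).
\label{sand2}
\eeq
Each holds when the argument of $\Sigma_0$ is not positive.

A level solves $E-h_s-\delta-\Sigma_B(E-\epsilon_s)=0$, and $\Sigma_0$ is
decreasing. Suppose $E-E^{(0)}$ exceeded the upper bound in \Eq{Lip}. By
\Eq{sand2} the left-hand side would then exceed
$E^{(0)}-\delta-\Sigma_0(E^{(0)})=0$. Below the lower bound it would be negative
for the same reason. This proves \Eq{Lip}.

For the second statement, set $E'=E-\epsilon_s$ and write the level equation as
\beq
f(E')\equiv E'-\Sigma_B(E')=\delta+\frac{b}{2M_0}-2s(\mu_0-\mu_\psi)B .
\label{f}
\eeq
The function $f$ increases from $-\infty$ to $\Eth-\Sigma_B(\Eth)$. By \Eq{sand2}
and dimensional analysis, $-\Sigma_B(\Eth)$ is a positive, possibly infinite,
multiple of $\kappa_g\sqrt{eB}/m_r$. The right-hand side of \Eq{f} is at most
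$C\omega_0$. Each spin state therefore has exactly one root below $\Eth$ when
$\sqrt{eB}\le\kappa_g/C$.

Both roots satisfy $|E'+\kappa^2/2m_r|\le C\omega_0$. For $\delta\le0$ this is
\Eq{Lip}. For $\delta>0$ it holds because a root increases with $\delta$ and stays
below $\Eth$. The mean value theorem, applied to \Eq{f}, now gives
\beq
\mu(B)=\bar Z\mu_0+(1-\bar Z)\mu_\psi,\qquad
\bar Z^{-1}=1+g^2\!\int_0^\infty\! dt\;t\,e^{\bar Et}w ,
\eeq
for some $\bar E$ between the two roots. By \Eq{sand},
$Z(\kappa'')\le\bar Z\le Z(\kappa')$, where $\kappa'^2=2m_r(\Eth-\bar E)$ and
$\kappa''^2=2m_r\max\{0,\,b/2M_0-\bar E\}$. Both $\kappa'$ and $\kappa''$ lie
within $C\sqrt{eB}$ of $\kappa$, and $0<dZ/d\kappa\le1/\kappa_g$. This proves
\Eq{Smain}.

The Yukawa model of Refs.~\cite{LPV,source}, with coupling $g_Y$, corresponds to
$g^2=g_Y^2/2m_1$. With $r=m_2/M_*$ this means
$\kappa_g=g_Y^2r^2(1-r)M_*/4\pi$. For a neutral $\psi$ one has $\mu_\psi=0$ and
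$\mu_0=e/2M_*$, so the anomalous moment is
\beq
Z-1=-\frac{\kappa_g}{\kappa+\kappa_g}.
\eeq
Near threshold, the denominator of the one-loop Feynman integral in those papers
is $(x-r)^2+\kappa^2/M_*^2$, and the singular part of the integral is exactly
$-\kappa_g/\kappa$. The divergence is thus the first term of a geometric series
whose resummed value tends to $-1$. The threshold part of their energy shift is
$(\kappa_g/m_r)(\sqrt{\kappa^2+x_1x_2b}-\kappa)$. This is the one-loop shift with
$w$ replaced by its upper bound in \Eq{sand}. By \Eq{Lip}, the $|B|^{1/2}$ law
cannot persist as $B\to0$ at fixed coupling.

\section{Magnetic moment and energy shift at a $P$-wave threshold}

At zero field and $E=-\kappa^2/2m_r$, Eqs.~(\ref{D}) and (\ref{small}) give
$\Sigma=-c\kappa^3/2$ with $c=g^2m_r/3\pi$. Above threshold this corresponds to a
width $\Gamma=ck^3$ at decay momentum $k$. For a bound state at fixed $\delta<0$
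we may expand the loop in $B$. By \Eq{small}, the first order amounts to the
replacement $E\to E-b(n+\half)/M_0+(\mu_\psi+\mu_L)Bs/j$. Solving for the pole,
\beq
\mu_*=Z\mu_0+(1-Z)(\mu_\psi+\mu_L),\qquad Z^{-1}=1-\tfrac32\,c\,m_r\kappa ,
\label{cusp}
\eeq
where $\mu_\psi+\mu_L$ is averaged over channels. The term linear in $\kappa$ is
a cusp of the kind found in Ref.~\cite{PV}. The renormalized parameter $\mu_0$ is
the limit of $\mu_*$ at threshold. We now show that a finite field measures
$\mu_0$ throughout the window $|\delta|\le R\omega_0$, which for large $R$ contains
the region where \Eq{old} fails.

In this window a level may be bound, may decay, or may split. We therefore locate
it by its spectral weight, following the idea of spectral concentration
\cite{Kato}. For a state $|n,s\rangle$ define
\beq
\Elin=\delta+\frac{b(n+\half)}{M_0}-\mu_0B\,\frac sj,\qquad
S(\eta)=-\frac1\pi\int_{|E-\Elin|\le\eta\omega_0}\!\!dE\;
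{\rm Im}\,\langle n,s|D(E+i0)|n,s\rangle ,
\eeq
with pole contributions included. We distinguish three cases by an exponent $\nu$:
\begin{itemize}
\item[] $\nu=0$: infinite volume, with a neutral particle in every channel;
\item[] $\nu=\half$: infinite volume, with two charged particles in some channel;
\item[] $\nu=1$: a periodic box of side $L$ with fixed quantized flux $eBL^2$.
\end{itemize}
In the box the Landau levels of $\Psi$ mix. As is done with partial waves in
finite-volume quantization conditions, we keep finitely many of them,
$n\le n_{\max}$. The constants then also depend on $n_{\max}$ and on the flux. The
two-particle states in the loop are not truncated.

Our result is that, for all $|\delta|\le R\omega_0$ and
$C\gamma\le\eta^{1+\nu}\le1$,
\beq
\big|S(\eta)-1\big|\le\frac{C\gamma}{\eta^{1+\nu}},\qquad
\gamma=c\,m_r\sqrt{eB}.
\label{Pmain}
\eeq
Hence, at weak field, all but an arbitrarily small fixed fraction of the weight
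lies at
\beq
|E-\Elin|=O\big(\omega_0\gamma^{1/(1+\nu)}\big)
=O(B^{3/2}),\;\;O(B^{4/3}),\;\;O(B^{5/4})
\qquad\text{for}\quad\nu=0,\;\half,\;1 .
\label{exps}
\eeq
In this sense $\mu(B)\to\mu_0$ uniformly in the window.

To prove \Eq{Pmain}, rescale $t$ by $\omega_0$ in \Eq{D}. On the finite block that
contains $|n,s\rangle$ this gives
\beq
\omega_0D=\big[y-\hat y-\gamma F(y)\big]^{-1},\qquad
y=\frac{E}{\omega_0},\qquad \hat y=\frac{\delta+h_*}{\omega_0},\qquad
y_0=\frac{\Elin}{\omega_0},
\label{scaled}
\eeq
where the matrix $F$ is independent of $B$, $\delta$ and $g$. The same holds in the
box, because $eBL^2$ is fixed. There the heat kernels are sums over images. Terms
in which the two particles wind differently vanish exponentially as $t\to0$, so
the subtractions are unchanged. Fix a disc $|y|\le Y-1$ that contains
$|y-y_0|\le2$ for every $\delta$ in the window. The argument has three steps.

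\emph{(i) Positivity.} By the spectral theorem,
$U^\dagger e^{-\epsilon_\sigma t}GU$ is the Laplace transform of a positive matrix
measure, which we call $\tau$ after rescaling. Splitting it at $Y$ gives
\beq
F(y)=\int_{y'<Y}\frac{d\tau(y')}{y-y'}+F_>(y),
\label{split}
\eeq
where $F_>$ is analytic for ${\rm Re}\,y<Y$ and Hermitian for real $y$. In the
upper half of the disc, the first term has a non-positive imaginary part and
$\|{\rm Im}\,F_>\|\le C\,{\rm Im}\,y$. Therefore
${\rm Im}(y-\hat y-\gamma F)\ge(1-C\gamma)\,{\rm Im}\,y>0$ for small $\gamma$. So
$D$ has no singularities off the real axis in the disc, and its spectral weight
there is positive. In particular, $S$ is non-decreasing. The spurious deep pole of
the zero-range $P$-wave theory lies at $y\simeq-1/2\gamma^2$ and plays no role.

\emph{(ii) Threshold singularities.} There is a finite set of real thresholds
$y_k$ such that, in the disc,
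\beq
\|F(y)\|\le C\,\big(\min_k|y-y_k|\big)^{-\nu}.
\label{Fbound}
\eeq
In the box, $\tau$ has finitely many atoms below $Y$, and \Eq{split} gives the
bound with $\nu=1$.

For two charged particles in infinite volume, the transverse spectrum is discrete.
In rescaled time the integrand of \Eq{D} is then a sum of terms
$t^{-1/2}e^{(y-y_k)t}$ and, for $l=0$, $t^{-3/2}e^{(y-y_k)t}$. The finitely many
terms with $y_k<Y$ integrate to multiples of $(y_k-y)^{\mp1/2}$. This gives
$\nu=\half$.

If one particle is neutral, say particle 2, then $z_2=1$ and
$u=(1-z_1)/b+t/m_2$. Each matrix element of \Eq{WP} is $w$ times a polynomial in
$z_1$, $u_i/u$, $1/u$ and $1/t$. Expand it in powers of $z_1$ until the remainder
decays faster than $e^{-Yt}$. Each retained term of the integrand has the form
$t^{-1/2}Q_k(t)\,e^{(y-y_k)t}$. Here $Q_k$ is rational and has no poles for
${\rm Re}\,t>0$. It is $O(1/t)$ at infinity because of the factor $1/u$ in $w$.
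The region $t<1$ contributes an entire function of $y$. For $t>1$ we turn the
contour onto the ray $1\pm i[0,\infty)$ when $\pm{\rm Im}\,y>0$. On this ray the
integrand is bounded by $C|t|^{-3/2}$. Thus $F$ is bounded, which is $\nu=0$.

\emph{(iii) Contour estimate.} Let $K$ be the total number of thresholds $y_k$ and
eigenvalues of $\hat y$. Each of the intervals $[\eta/2,\eta]$ and $[\eta,2\eta]$
contains a radius $\eta'$ such that the circle $|y-y_0|=\eta'$ stays at least
$\eta/(4K+4)$ away from all these points. On that circle
$\|(y-\hat y)^{-1}\|\le C/\eta$ and $\|F\|\le C\eta^{-\nu}$. For
$C\gamma\le\eta^{1+\nu}$ the Neumann series of \Eq{scaled} converges, and
\beq
\big\|\omega_0D-(y-\hat y)^{-1}\big\|\le C\gamma\,\eta^{-2-\nu}.
\eeq
By step (i) and Cauchy's theorem,
\beq
S(\eta')=\oint\frac{dy}{2\pi i}\,\langle n,s|\omega_0D|n,s\rangle
=1+O\big(\gamma\,\eta^{-1-\nu}\big).
\eeq
Since $S$ is non-decreasing, $S(\eta)$ lies between its values at the two radii.
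This proves \Eq{Pmain}.

None of the exponents in \Eq{exps} can be improved. To see this, we take $R$ large
enough that $y_0$ can be tuned to the values used below.

For $\nu=0$, keep $y_0$ at a fixed distance from the thresholds and from the other
eigenvalue in its block. Then \Eq{scaled} has a simple pole at
\beq
E=\Elin+\langle n,s|\Sigma(\Elin+i0)|n,s\rangle+O(\gamma^2\omega_0).
\label{generic}
\eeq
Below the lowest threshold the middle term is real analytic in $y_0$ and not
identically zero. It is therefore of order $B^{3/2}$, except at isolated points.

For $\nu=\half$, take $e_1=e_2=e$ and the unmixed state $|0,+\frac32\rangle$. At
large $t$ one has $1/u\to eB/2$. At $E=E_t-q^2/2m_r$, just below the lowest
threshold $E_t=\Eth-\mu_\psi B$, this gives
$\Sigma=-3c(eB)^2/8q+O(\gamma\omega_0)$. Tune $\delta$ so that $\Elin=E_t$. To
leading order the pole equation is $q^3=\frac34\,c\,m_r(eB)^2$, so that
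\beq
E-\Elin=-\frac{\omega_0}{2}\Big(\frac{3\gamma}{4}\Big)^{2/3}
\big[1+O(\gamma^{1/3})\big]\propto B^{4/3}.
\label{cross}
\eeq
The residue of this pole tends to $2/3$. The mechanism is the one known for a
level at the edge of a one-dimensional band \cite{edge}.

For $\nu=1$, tune $y_0$ to a free two-particle level $y_k$ that couples to the
state. Near it, $F=A/(y-y_k)+O(1)$ with $A\ge0$. Let $\alpha>0$ be an eigenvalue
of $A$ restricted to the eigenspace $\hat y=y_0$. Then \Eq{scaled} has two levels
at $y_0\pm\sqrt{\gamma\alpha}+O(\gamma)$, which share the weight of the
eigenvector equally as $\gamma\to0$. Their displacement is of order $B^{5/4}$.

\section{The $\Delta(1232)$ magnetic moment on the lattice}

For the $\Delta(1232)$, particle 1 is the pion and particle 2 the nucleon, and
$\delta\simeq M_\Delta-M_N-m_\pi$. The $\Delta^{++}$ couples to $p\pi^+$ and has
$\nu=\half$ in infinite volume. The $\Delta^+$ couples to $p\pi^0$ and $n\pi^+$,
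with $I=2/3$ and $1/3$, and has $\nu=0$. For $n=0$ and $s=\pm\frac32$, the diagonal
self-energy reduces to
\beq
\Sigma_\pm(E)=-\frac{3\pi c}{m_r}\sum_{\rm channels}I\;
{\rm FP}\!\!\int_0^\infty\!dt\;e^{(E\pm\mu_\psi B)t}\,w\,v_\pm .
\label{Delta}
\eeq
Away from crossings, \Eq{generic} holds for either charge state. Together with
\Eq{Delta}, it gives the infinite-volume $\sqrt B$ correction to \Eq{mudef} as a
one-dimensional integral. Apart from the masses and moments, the only input is
the width coefficient \cite{PVY}
\beq
c=\Big(\frac{h_A}{2f_\pi}\Big)^2\,
\frac{(M_\Delta+M_N)^2-m_\pi^2}{24\pi M_\Delta^2}\simeq9.6\;{\rm GeV}^{-2}.
\eeq
Here we used $h_A=2.85$, $f_\pi=92.4$~MeV, $M_N=939$~MeV and $M_\Delta=1232$~MeV
\cite{LMPV}, at $m_\pi=293$~MeV.

The two lattices considered in Ref.~\cite{source} have $eB=0.0061$ and
$0.044$~GeV$^2$. These fields give $\gamma=0.17$ and $0.45$, and
$eB/m_\pi^2=0.07$ and $0.51$. The second field is too strong for a weak-field
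analysis to be reliable. For the first, Ref.~\cite{source} excludes
$|\delta|<2.5$~MeV. However, the crossing of \Eq{cross} occurs for the
$\Delta^{++}$ at
\beq
\delta=\frac{eB}{2}\Big(\frac1{m_\pi}+\frac1{M_N}-\frac2{M_0}\Big)
+(\mu_0-\mu_p)B\simeq17\;{\rm MeV},
\eeq
where for illustration we took $\mu_p=2.79\,\mu_N$ and $\mu_0=5.4\,\mu_N$, twice
the $\Delta^+$ value used there. The leading term of \Eq{cross} is then about
$-3.5$~MeV. This is only an order of magnitude, since $\gamma^{1/3}$ is not small.
The enhanced deviation thus lies well outside the excluded band.

Reference~\cite{LPV} asks to what extent a finite volume shields the non-analytic
behavior. If $B$ is lowered at fixed flux, \Eq{exps} shows that it does not.
Avoided crossings replace the branch points, and the largest deviation decreases
more slowly than in infinite volume. It still vanishes relative to the Zeeman
splitting.

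All bounds above are proved for the effective theory of \Eq{H}. Their use in QCD
rests on the usual power counting, which we do not prove. In that counting,
polarizabilities, relativistic corrections and non-resonant $\pi N$ rescattering
enter the $P$-wave inverse propagator at $O(B^2)$. At a crossing the rescattering
is enhanced, but it remains a correction of relative order $B^{1/3}$ in infinite
volume and $B^{1/4}$ in the box. We make no claim about broad resonances far above
threshold, or about the quadrupole and octupole moments, which a uniform magnetic
field does not probe.

\section{Conclusion}

We obtained the propagator of a charged quasi-stable particle in a uniform
magnetic field, with spin, recoil and arbitrary charges of the decay products.
Within the threshold effective theory, its magnetic moment exists at the
threshold and can be measured there. The condition of \Eq{old} is replaced by
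$\sqrt{|eB|}\ll\kappa_g$ in the $S$-wave and by $c\,m_r\sqrt{|eB|}\ll1$ in the
$P$-wave. Neither involves the distance to threshold. The $P$-wave response
remains non-analytic, but only beyond linear order, with the sharp exponents
$3/2$, $4/3$ and $5/4$. For sufficiently weak fields, no band of pion masses
around $M_\Delta-M_N$ has to be excluded from a determination of the
$\Delta(1232)$ magnetic moment.

\end{document}
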